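\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\ov}{\overline}

\begin{document}
\title{A short proof of the Obata type uniqueness theorem in CR geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Wang proved that on a closed Einstein pseudohermitian manifold every contact
form of constant scalar curvature is Einstein, and is a constant multiple of
the given form except on the standard sphere. We give a short proof. In place
of the Jerison--Lee identity we use a complex identity of lower order and an
energy estimate. The estimate also produces a global CR holomorphic function,
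from which the sphere and the conformal factor are read off.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\Sigma^{n},g)$ be a closed Einstein manifold and suppose that $v^{-2}g$
has constant scalar curvature. Obata \cite{O2} proved that $v^{-2}g$ is again
Einstein, and that $v$ is constant unless $\Sigma$ is a round sphere. The main
step can be put in one line: the trace-free Hessian $S$ of $v$ satisfies
\begin{equation}
v^{n-1}\dv\left(v^{1-n}S(\nabla v,\cdot)\right)=|S|^{2}, \label{obata}
\end{equation}
so that $S=0$ by integration. We will show that the corresponding theorem in CR
geometry follows from a formula of nearly the same shape.

Let $(M^{2m+1},\theta)$, $m\geq1$, be a connected, strictly pseudoconvex
pseudohermitian manifold with Reeb field $T=T_{0}$. Components are taken in a
local frame $\{T_{\alpha}\}$ of $T^{1,0}M$ for which
$d\theta=i\,\theta^{\alpha}\wedge\theta^{\bar\alpha}$. Repeated indices are
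summed, and covariant derivatives are those of the Tanaka--Webster connection.
We write $A_{\alpha\beta}$, $R_{\alpha\bar\beta}$ and $R$ for its torsion, Ricci
tensor and scalar curvature. We also put
$\Delta_{b}f=f_{\alpha,\bar\alpha}+f_{\bar\alpha,\alpha}$ and, for real $u$,
$|\partial u|^{2}=u_{\alpha}u_{\bar\alpha}$.

\begin{definition}
We call $\theta$ Einstein if $A_{\alpha\beta}=0$ and $R_{\alpha\bar\beta}$ is a
constant multiple of $\delta_{\alpha\beta}$.
\end{definition}

The model is the unit sphere $\mathbb{S}^{2m+1}\subset\mathbb{C}^{m+1}$ with
$\theta_{c}=2i\bar\partial|z|^{2}$, for which
$R_{\alpha\bar\beta}=\frac{m+1}{2}\delta_{\alpha\beta}$. The following theorem
is due to Jerison and Lee \cite{JL} on the sphere and to Wang \cite{W1} in
general.

\begin{theorem}\label{main}
Let $\theta$ be an Einstein pseudohermitian structure on a closed manifold
$M^{2m+1}$, and let $\phi>0$ be a smooth function such that
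$\widetilde\theta=\phi\theta$ has constant scalar curvature. Then
\begin{itemize}
\item $\widetilde\theta$ is Einstein;
\item either $\phi$ is constant, or there is a CR diffeomorphism of $M$ onto
$\mathbb{S}^{2m+1}$ which carries $\theta$ to a constant multiple of
$\theta_{c}$ and $\phi$ to
\begin{equation}
c\left|\cosh t+(\sinh t)\,z\cdot\ov\xi\right|^{-2},\qquad
c>0,\quad t>0,\quad \xi\in\mathbb{S}^{2m+1}. \label{bubble}
\end{equation}
\end{itemize}
\end{theorem}

The earlier proofs known to us all pass through a Jerison--Lee identity. Such an
identity expresses the divergence of a combination of three vector fields, with
coefficients depending nonlinearly on $\phi$ and $d\phi$, as a sum of squares.
The first ones were found with computer algebra \cite{JL}. In \cite{W1} the
calculation is made with respect to the unknown form and uses the Bianchi
identities. Wang \cite{W2} later carried it out with respect to the given form,
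assuming only zero torsion and a lower Ricci bound. Ma, Ou and Wu \cite{MOW}
obtain such identities systematically, by undetermined coefficients, and treat
subcritical exponents too. The identity is also an input to the recent
classification of entire solutions on the Heisenberg group \cite{Li}. Frank and
Lieb \cite{FL} avoid it, but their argument applies to minimizers on the sphere.
For the second assertion of the theorem, Ivanov and Vassilev \cite{IV} gave
another argument, which starts from the Jerison--Lee identity and ends with the
CR Lichnerowicz--Obata theorem.

Here is our proof in outline. Normalize both scalar curvatures to be
$m(m+1)/2$, write $\phi=e^{-u}$, and consider
\[
h=1+\tfrac{2}{m}\,u_{\gamma,\bar\gamma}.
\]
For the solutions (\ref{bubble}) one has
$h=(1+(\tanh t)\,z\cdot\ov\xi)^{-1}$, and both $h$ and $e^{u}\ov h$ are CR
holomorphic. We aim directly at this property. Doing so shortens each stage of
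the argument.

\begin{enumerate}
\item As $h$ is linear in $u$, the formulas we need come from commuting
derivatives and from one horizontal derivative of the equation. The earlier
proofs also need a certain divergence to be real, which takes a Bianchi identity
or a calculation with the $T$-derivative of the equation. Here it comes from the
fact that $(\Delta_{b}+imT)(\Delta_{b}-imT)$ is a real operator.

\item These formulas add up to a complex analogue (\ref{key}) of (\ref{obata}).
When it is multiplied by $\ov h$ and integrated, the $\bar\partial_{b}$-energies
of $h$ and $e^{u}\ov h$ appear, and $2ab\leq a^{2}+b^{2}$ finishes the estimate.
There are no variable coefficients to find and no sum of squares to verify.

\item The function $e^{u}\ov h$ is defined on all of $M$, and after a constant is
subtracted it satisfies Obata's Hessian equation. Thus we do without the
universal cover, the characterization of CR pluriharmonic functions with its
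separate case $m=1$, and the study of the deck group, all of which occur in
\cite{W1}.
\end{enumerate}

The proof owes a good deal to \cite{JL} and \cite{W2}, which are the closest
earlier works. The tensors $D$, $E$, $U$ below are those of Jerison and Lee, and
on solutions $\ov h$ equals the function called $g$ in \cite{W1}. Equivalent
formulas for their derivatives appear in \cite{JL,W1,W2,MOW}. Working with the
given form follows \cite{W2}, where $e^{u}h$ is also computed for the model
solutions. Our contribution is the short derivation of (\ref{key}), the energy
argument, and the use of $e^{u}\ov h$ in the second assertion.
Remark \ref{compare} shows how the Jerison--Lee vector field arises from
(\ref{key}).

Section 2 contains the identity and Section 3 the proof of Theorem \ref{main}.
Apart from the transformation laws for torsion and curvature, the standard facts
that we quote are stated in the Appendix.

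\section{The complex Obata identity}

Let $\theta$ be Einstein and $\widetilde\theta=e^{-u}\theta$. All derivatives and
components refer to $\theta$. Put
\[
D_{\alpha\beta}=u_{\alpha,\beta}+u_{\alpha}u_{\beta},\qquad
E_{\alpha\bar\beta}=u_{\alpha,\bar\beta}
-\tfrac1m u_{\gamma,\bar\gamma}\delta_{\alpha\beta},\qquad
h=1+\tfrac2m u_{\gamma,\bar\gamma}.
\]
By \cite[Section 2]{Lee}, the torsion, trace-free Ricci tensor and scalar
curvature of $\widetilde\theta$ are given by
\begin{gather}
\widetilde A_{\alpha\beta}=-iD_{\alpha\beta},\qquad
\widetilde B_{\alpha\bar\beta}=(m+2)E_{\alpha\bar\beta}, \label{AB}\\
e^{-u}\widetilde R=R+(m+1)\Delta_{b}u-m(m+1)|\partial u|^{2}. \label{scal}
\end{gather}
In the rest of this section $R=\widetilde R=m(m+1)/2$. Then (\ref{scal}) reads
\begin{equation}
h+\ov h=1+e^{-u}+2|\partial u|^{2}. \label{pde}
\end{equation}
Define $(1,0)$-forms $X,Y,D,E$ by
\[
X_{\alpha}=h_{\alpha}+hu_{\alpha},\qquad Y_{\alpha}=(\ov h)_{\alpha},\qquad
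D_{\alpha}=D_{\alpha\beta}u_{\bar\beta},\qquad
E_{\alpha}=E_{\alpha\bar\beta}u_{\beta}.
\]
Thus $X=0$ says that $e^{u}\ov h$ is CR holomorphic, and $Y=0$ says that $h$ is.
For a $(1,0)$-form $\sigma$ we use the weighted divergence
\[
\dv_{k}\sigma=e^{ku}\left(e^{-ku}\sigma_{\alpha}\right)_{,\bar\alpha}
=\sigma_{\alpha,\bar\alpha}-k\,\sigma_{\alpha}u_{\bar\alpha}.
\]

\begin{proposition}\label{identity}
Every solution of (\ref{pde}) satisfies
\begin{equation}
\dv_{m}(3X-4D)+\ov{\dv_{m-1}(3Y-4E)}
=2|D_{\alpha\beta}|^{2}+2|E_{\alpha\bar\beta}|^{2}. \label{key}
\end{equation}
\end{proposition}

We first record four short facts. The last two are linear in $u$ and are known
from the work of Graham and Lee \cite{GL}.

\begin{lemma}\label{four}
The following hold.
\begin{itemize}
\item[(a)] $X+Y=2D+2E$.
\item[(b)] $2D_{\alpha\beta,\bar\beta}=(m+2)X_{\alpha}-2D_{\alpha}$.
\item[(c)] $2E_{\alpha\bar\beta,\beta}=(m-1)Y_{\alpha}$.
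\item[(d)] $Y_{\alpha,\bar\alpha}$ is real.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{c1}), $D_{\alpha\beta}$ is symmetric, $E_{\alpha\bar\beta}$ is
Hermitian, $h-\ov h=2iu_{0}$, and
\begin{equation}
2u_{\alpha,\bar\beta}=2E_{\alpha\bar\beta}+(h-1)\delta_{\alpha\beta},\qquad
2u_{\bar\beta,\alpha}=2E_{\alpha\bar\beta}+(\ov h-1)\delta_{\alpha\beta}.
\label{mixed}
\end{equation}

(a) Differentiating (\ref{pde}) gives
\[
h_{\alpha}+Y_{\alpha}=2D_{\alpha}+2E_{\alpha}
+\left(\ov h-1-e^{-u}-2|\partial u|^{2}\right)u_{\alpha},
\]
and the expression in parentheses is $-h$.

(b) By (\ref{c3}) and (\ref{mixed}) respectively,
\begin{align*}
2u_{\alpha,\beta\bar\beta}&=mh_{\alpha}+(h-\ov h)_{\alpha}+(m+1)u_{\alpha},\\
2(u_{\alpha}u_{\beta})_{,\bar\beta}&=2E_{\alpha}+(m+1)(h-1)u_{\alpha}.
\end{align*}
The sum is $(m+1)X_{\alpha}-Y_{\alpha}+2E_{\alpha}$. Now apply (a).

(c) By (\ref{mixed}) and (\ref{c2}),
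$2E_{\alpha\bar\beta,\beta}=2u_{\bar\beta,\beta\alpha}-Y_{\alpha}
=mY_{\alpha}-Y_{\alpha}$.

(d) By (\ref{c1}), $2f_{\alpha,\bar\alpha}=(\Delta_{b}+imT)f$ for every $f$. As
$T$ commutes with $\Delta_{b}$,
\[
2mY_{\alpha,\bar\alpha}=(\Delta_{b}+imT)(\Delta_{b}-imT)u
=\Delta_{b}^{2}u+m^{2}T^{2}u. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{identity}]
We apply the product rule to $D_{\alpha}=D_{\alpha\beta}u_{\bar\beta}$ and
$\ov{E_{\alpha}}=E_{\beta\bar\alpha}u_{\bar\beta}$. Using (b), (c),
(\ref{mixed}) and $E_{\alpha\bar\alpha}=0$ we get
\begin{align}
2D_{\alpha,\bar\alpha}&=2|D_{\alpha\beta}|^{2}
+\big((m+2)X_{\alpha}-4D_{\alpha}\big)u_{\bar\alpha}, \label{dD}\\
2\ov{E_{\alpha,\bar\alpha}}&=2|E_{\alpha\bar\beta}|^{2}
+(m-1)Y_{\alpha}u_{\bar\alpha}. \label{dE}
\end{align}
By (a) we may set $U=2D-X=Y-2E$. The function $E_{\alpha}u_{\bar\alpha}$ is real
because $E_{\alpha\bar\beta}$ is Hermitian. By (\ref{dE}) and (d), so is
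\[
\dv_{m-1}U=Y_{\alpha,\bar\alpha}-2|E_{\alpha\bar\beta}|^{2}
-2(m-1)\re(Y_{\alpha}u_{\bar\alpha})+2(m-1)E_{\alpha}u_{\bar\alpha}.
\]
Hence (\ref{dD}), (\ref{dE}) and the definition of $\dv_{k}$ give, in turn,
\begin{align*}
2\dv_{m}D&=2|D_{\alpha\beta}|^{2}-(m+2)U_{\alpha}u_{\bar\alpha},\\
2\,\ov{\dv_{m-1}E}&=2|E_{\alpha\bar\beta}|^{2}+(m-1)U_{\alpha}u_{\bar\alpha},\\
3\,\ov{\dv_{m-1}U}-3\dv_{m}U&=3U_{\alpha}u_{\bar\alpha}.
\end{align*}
Since $2D-3U=3X-4D$ and $2E+3U=3Y-4E$, the sum of these lines is (\ref{key}).
\end{proof}

\section{Proof of the main theorem}

Let $\theta$ and $\phi=e^{-u}$ be as in Theorem \ref{main}. We may assume that
$u$ is not constant. Evaluating (\ref{scal}) at a maximum and at a minimum of
$u$ gives
\[
e^{-\max u}\widetilde R\leq R\leq e^{-\min u}\widetilde R .
\]
This rules out $\widetilde R<0$. If $\widetilde R=0$, then $R=0$, and
integrating (\ref{scal}) shows that $u$ is constant. So $\widetilde R>0$ and
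$R>0$. We multiply $\theta$ and $\widetilde\theta$ by constants to arrange
$R=\widetilde R=m(m+1)/2$.

We begin with the first assertion. Let
$d\mu=e^{(1-m)u}\,\theta\wedge(d\theta)^{m}$. For any $(1,0)$-form $\sigma$,
integration by parts gives
\[
\int_{M}\ov h\,\dv_{m}\sigma\,d\mu=-\int_{M}\sigma_{\alpha}\ov{X_{\alpha}}\,d\mu,
\qquad
\int_{M}h\,\dv_{m-1}\sigma\,d\mu=-\int_{M}\sigma_{\alpha}\ov{Y_{\alpha}}\,d\mu .
\]
Multiply (\ref{key}) by $\ov h$, integrate, and take the real part. The result is
\begin{multline}
\int_{M}\Big[(h+\ov h)\big(|D_{\alpha\beta}|^{2}+|E_{\alpha\bar\beta}|^{2}\big)
+3|X|^{2}+3|Y|^{2}\Big]d\mu\\
=4\re\int_{M}\big(D_{\alpha}\ov{X_{\alpha}}+E_{\alpha}\ov{Y_{\alpha}}\big)\,d\mu .
\label{energy}
\end{multline}
By the Cauchy--Schwarz inequality,
\[
4|D_{\alpha}\ov{X_{\alpha}}|\leq2|\partial u|^{2}|D_{\alpha\beta}|^{2}+2|X|^{2},
\qquad
4|E_{\alpha}\ov{Y_{\alpha}}|\leq2|\partial u|^{2}|E_{\alpha\bar\beta}|^{2}+2|Y|^{2}.
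\]
Inserting these bounds and (\ref{pde}) into (\ref{energy}), we obtain
\[
\int_{M}\Big[(1+e^{-u})\big(|D_{\alpha\beta}|^{2}+|E_{\alpha\bar\beta}|^{2}\big)
+|X|^{2}+|Y|^{2}\Big]d\mu\leq0 .
\]
So $D_{\alpha\beta}$, $E_{\alpha\bar\beta}$, $X$ and $Y$ all vanish. As
$\widetilde R$ is constant, (\ref{AB}) shows that $\widetilde\theta$ is Einstein.

For the second assertion, let $w=e^{u}\ov h$. It has no zeros, since $\re h>0$ by
(\ref{pde}). From $X=Y=0$ and $D_{\alpha\beta}=0$ we get
\[
w_{\bar\alpha}=0,\qquad w_{\alpha}=wu_{\alpha},\qquad
w_{\alpha,\beta}=wD_{\alpha\beta}=0 .
\]
By (\ref{c1}), a function annihilated by all $T_{\alpha}$ and $T_{\bar\alpha}$ is
constant. This applies to $wh=\phi|w|^{2}$, which is both real and CR
holomorphic. Hence
\begin{equation}
\phi=C|w|^{-2} \label{phiw}
\end{equation}
for a constant $C>0$, and $w$ is not constant. Next,
$w_{\beta,\bar\beta}=imw_{0}$ by (\ref{c1}), so (\ref{c3}) yields
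\begin{equation}
0=w_{\alpha,\beta\bar\beta}=\tfrac{m+1}{2}\,(w+2iw_{0})_{\alpha}. \label{wa}
\end{equation}
The function $a=w+2iw_{0}$ is also CR holomorphic, and so it is a constant. Thus
$f=w-a$ is nonconstant and satisfies
\begin{equation}
f_{\bar\alpha}=0,\qquad f_{\alpha,\beta}=0,\qquad f_{0}=\tfrac i2f . \label{feq}
\end{equation}

Let $\widehat\nabla$ be the Levi-Civita connection of the adapted metric
$g_{\theta}$. By (\ref{LC}) and (\ref{feq}), the Hessian
$H=\widehat\nabla^{2}f$ has components
\begin{gather*}
H_{\alpha\beta}=H_{\bar\alpha\bar\beta}=0,\qquad
H_{0\alpha}=f_{0,\alpha}-\tfrac i2f_{\alpha}=0,\qquad
H_{0\bar\alpha}=f_{0,\bar\alpha}+\tfrac i2f_{\bar\alpha}=0,\\
H_{\alpha\bar\beta}=f_{\bar\beta,\alpha}+\tfrac i2f_{0}\delta_{\alpha\beta}
=-\tfrac14f\delta_{\alpha\beta},\qquad H_{00}=f_{0,0}=-\tfrac14f .
\end{gather*}
That is, $\widehat\nabla^{2}f=-\frac14fg_{\theta}$. We apply Obata's theorem
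(Proposition \ref{Ob}) to the real and imaginary parts of $f$. It lets us take
$M$ to be the unit sphere in $\mathbb{R}^{2m+2}$, with $g_{\theta}=4g_{0}$, and
$f$ to be the restriction of a real-linear map
$\mathbb{R}^{2m+2}\rightarrow\mathbb{C}$.

We identify the CR structure by the Killing field argument of Li and Wang
\cite{LW}. By (\ref{LC}), $\widehat\nabla T=\frac12J$ is skew. So $T$ is a
Killing field, and $T(x)=\frac12Ix$ for a skew matrix $I$. Since
$g_{\theta}(T,T)=1$, the matrix $I$ is orthogonal, whence $I^{2}=-1$. Identify
$\mathbb{R}^{2m+2}$ isometrically with $\mathbb{C}^{m+1}$ so that $I$ is
multiplication by $i$. Then $\theta=g_{\theta}(T,\cdot)=\theta_{c}$. For
$V\in\ker\theta$ the vector $IV$ is tangent to the sphere, so
$JV=2\widehat\nabla_{V}T=IV$. Therefore $(M,\theta)$ is
$(\mathbb{S}^{2m+1},\theta_{c})$ with its standard CR structure.

The last equation in (\ref{feq}) now says $f(iz)=if(z)$, so $f$ is complex
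linear. As $m\geq1$, it maps the sphere onto a closed disc centered at $0$.
Since $w=a+f$ has no zeros, the radius of this disc is less than $|a|$. Hence
\[
w=a\left(1+(\tanh t)\,z\cdot\ov\xi\right)
\]
for some $t>0$ and some unit vector $\xi$, and (\ref{phiw}) becomes
(\ref{bubble}). Theorem \ref{main} is proved. \qed

\begin{remark}\label{compare}
The term discarded in passing from (\ref{key}) to (\ref{energy}) is
$\re\dv_{m-1}$ of
\[
\ov h\,(2D-3U)+h\,(2E+3U)=2\left(\ov hD+hE+3iu_{0}U\right).
\]
Up to normalization this is the Jerison--Lee vector field used in \cite{W1},
written in terms of the Einstein form. So the Jerison--Lee identity factors: it
is the real part of $\ov h$ times (\ref{key}).
\end{remark}

\begin{remark}
The proof also gives the extension in \cite{W2}: if $M$ is closed,
$A_{\alpha\beta}=0$ and
$Q_{\alpha\bar\beta}=R_{\alpha\bar\beta}-\frac{m+1}{2}\delta_{\alpha\beta}\geq0$,
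then (\ref{pde}) has nonconstant solutions only on
$(\mathbb{S}^{2m+1},\theta_{c})$. Indeed, the right side of
Lemma \ref{four}(b) gains the term $2Q_{\alpha\bar\beta}u_{\beta}$, and that of
(\ref{key}) gains $2Q_{\alpha\bar\beta}u_{\beta}u_{\bar\alpha}\geq0$. The
estimate then also forces $Q_{\alpha\bar\beta}u_{\beta}=0$. As
$w_{\beta}=wu_{\beta}$, equation (\ref{wa}) and the rest of the argument are
unchanged.
\end{remark}

\section{Appendix}

Here are the standard facts quoted above. The first is the torsion-free case of
the commutation and divergence formulas in \cite[Section 2]{Lee}.

\begin{proposition}
Suppose $A_{\alpha\beta}=0$. Then covariant differentiation along $T$ commutes
with horizontal covariant differentiation, and every smooth complex function $f$
satisfies
\begin{gather}
f_{\alpha,\beta}=f_{\beta,\alpha},\qquad
f_{\alpha,\bar\beta}-f_{\bar\beta,\alpha}=if_{0}\delta_{\alpha\beta}, \label{c1}\\
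f_{\bar\gamma,\alpha\beta}=f_{\bar\gamma,\beta\alpha}, \label{c2}\\
f_{\alpha,\beta\bar\beta}=f_{\beta,\bar\beta\alpha}+if_{0,\alpha}
+R_{\alpha\bar\beta}f_{\beta}. \label{c3}
\end{gather}
If $M$ is closed, then
$\int_{M}\sigma_{\alpha,\bar\alpha}\,\theta\wedge(d\theta)^{m}=0$ for every
$(1,0)$-form $\sigma$.
\end{proposition}

Extend the complex structure $J$ of $\ker\theta$ by $JT=0$. The adapted metric is
$g_{\theta}=d\theta(\cdot,J\cdot)+\theta^{2}$, so that
$g_{\theta}(T_{\alpha},T_{\bar\beta})=\delta_{\alpha\beta}$. The Tanaka--Webster
connection $\nabla$ preserves $g_{\theta}$, $J$ and $T$. When
$A_{\alpha\beta}=0$ its torsion tensor is $g_{\theta}(JV,W)T$, and
\begin{equation}
\widehat\nabla_{V}W=\nabla_{V}W
+\tfrac12\big(\theta(V)JW+\theta(W)JV-g_{\theta}(JV,W)T\big). \label{LC}
\end{equation}
To check this, note that the added term cancels the torsion and, for fixed $V$,
is a skew endomorphism applied to $W$.

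The last fact is Obata's Riemannian theorem \cite{O1}. We write $g_{0}$ for the
round metric on the unit sphere.

\begin{proposition}\label{Ob}
If a closed connected Riemannian manifold $(\Sigma^{n},g)$, $n\geq2$, carries a
nonconstant real function $f$ with Hessian $-\frac14fg$, then it is isometric to
$(\mathbb{S}^{n},4g_{0})$. On that sphere the solutions of this equation are the
restrictions of linear functions.
\end{proposition}

\begin{thebibliography}{MOW}

\bibitem[FL]{FL} R. L. Frank and E. H. Lieb, Sharp constants in several
inequalities on the Heisenberg group, Ann. of Math. (2) 176 (2012), 349--381.

\bibitem[GL]{GL} C. R. Graham and J. M. Lee, Smooth solutions of degenerate
Laplacians on strictly pseudoconvex domains, Duke Math. J. 57 (1988), 697--720.

\bibitem[IV]{IV} S. Ivanov and D. Vassilev, The Lichnerowicz and Obata first
eigenvalue theorems and the Obata uniqueness result in the Yamabe problem on CR
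and quaternionic contact manifolds, arXiv:1504.03259.

\bibitem[JL]{JL} D. Jerison and J. M. Lee, Extremals for the Sobolev inequality
on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. 1 (1988),
1--13.

\bibitem[Lee]{Lee} J. M. Lee, Pseudo-Einstein structures on CR manifolds, Amer.
J. Math. 110 (1988), 157--178.

\bibitem[Li]{Li} J. Li, Classification of positive entire solutions of the CR
Yamabe equation on the Heisenberg group, arXiv:2608.10642.

\bibitem[LW]{LW} S.-Y. Li and X. Wang, An Obata-type theorem in CR geometry,
arXiv:1207.4033.

\bibitem[MOW]{MOW} X.-N. Ma, Q. Ou and T. Wu, Jerison--Lee identities and
semi-linear subelliptic equations on CR manifolds, arXiv:2311.16428.

\bibitem[O1]{O1} M. Obata, Certain conditions for a Riemannian manifold to be
isometric with a sphere, J. Math. Soc. Japan 14 (1962), 333--340.

\bibitem[O2]{O2} M. Obata, The conjectures on conformal transformations of
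Riemannian manifolds, J. Differential Geom. 6 (1971), 247--258.

\bibitem[W1]{W1} X. Wang, On a remarkable formula of Jerison and Lee in CR
geometry, arXiv:1308.5182.

\bibitem[W2]{W2} X. Wang, Uniqueness results on a geometric PDE in Riemannian
and CR geometry revisited, arXiv:2106.07126.

\end{thebibliography}
\end{document}
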